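\documentclass[10pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\re}{\mathrm{e}}
\newcommand{\rd}{\,\mathrm{d}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Oi}{\Omega_-}
\newcommand{\Oe}{\Omega_+}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{Sharp high-frequency bounds for the Helmholtz equation under parabolic trapping}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the cut-off resolvent of the Dirichlet Laplacian, at real wavenumber $k$, outside obstacles that trap rays between parallel walls. Chandler-Wilde, Spence, Gibbs and Smyshlyaev proved that its norm is $O(k)$ for their class of $(R_0,R_1)$ obstacles. For the model cases of two squares and two cubes they expected the true bound to be $O(1)$.

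We prove that the sharp rate in these cases is $k^{1/2}$. The upper bound has no logarithmic loss, and it is attained along an explicit sequence of wavenumbers. The result covers every pair of convex polytopes with overlapping parallel faces turned towards each other, and polygons with rectangular notches. We also show that the exponent cannot be lowered on the whole class of $(R_0,R_1)$ obstacles: we construct one in 3-d whose resolvent grows like $k^{1-o(1)}$ along a sequence. As applications we obtain the sharp bound on the inf-sup constant, and improved bounds on the Dirichlet-to-Neumann map and on boundary integral operators.
\end{abstract}

\section{Introduction}

\subsection{Context, and an informal account of the main results}

Let $\Oi\subset\R^d$, $d=2,3$, be a bounded Lipschitz open set with boundary $\Gamma$ and connected exterior $\Oe:=\R^d\setminus\overline{\Oi}$. Put $R_\Gamma:=\max_\Gamma|x|$ and $\Omega_R:=\Oe\cap B_R$, where $B_R:=\{|x|<R\}$. For $k>0$ and compactly supported $f\in L^2(\Oe)$, let $u$ solve
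\begin{equation}\label{bvp}
\cL u:=(\Delta+k^2)u=-f\ \text{ in }\Oe,\qquad u=0\ \text{ on }\Gamma,
\end{equation}
with the Sommerfeld radiation condition. For $R>R_\Gamma$, let $C_R(k)$ be the norm of the cut-off resolvent $f\mapsto u|_{\Omega_R}$ on $L^2(\Omega_R)$. We write $A\lesssim B$ if $A\le CB$ with $C$ independent of $k$ and of the data, and $A\sim B$ if also $B\lesssim A$.

The growth of $C_R(k)$ reflects how strongly $\Oi$ traps rays. Star-shaped obstacles satisfy the nontrapping bound $C_R(k)\lesssim k^{-1}$ \cite{Mo,CM}. Two smooth convex obstacles with positive curvature lose a factor $\log k$ \cite{Bu04}, and a general smooth obstacle loses at most an exponential \cite{Bu98}. Parabolic trapping, as between two aligned squares or cubes, is an intermediate case.

Chandler-Wilde, Spence, Gibbs and Smyshlyaev \cite[Theorems 1.1 and 1.10]{CSGS} proved that
\begin{equation}\label{old}
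C_R(k)\lesssim k
\end{equation}
for a class they call $(R_0,R_1)$ obstacles. This class contains every $\Oi$ with $x_dn_d\ge0$ on $\Gamma$, where $n$ is the normal pointing into $\Oe$. In the presence of parallel walls, a quasimode gives $C_R(k)\gtrsim1$ along a sequence \cite{CM}, and \cite[\S1.3]{CSGS} records the expectation that $C_R(k)\lesssim1$ is the sharp bound. To our knowledge neither bound has since been improved; see the review in \cite[\S1.2]{CS}.

\paragraph{Summary of the main results.}
Our first result closes the gap for the model obstacles, and shows that the expected bound is false. It is contained in Theorems \ref{thm:upper} and \ref{thm:lower} below.

\begin{theorem}\label{thm:intro}
Let $\Oi$ be a channel obstacle (Definition \ref{def:obst}), for example two aligned squares or two aligned cubes. Given $R>R_\Gamma$ and $k_0>0$,
\[
C_R(k)\lesssim k^{1/2}\quad\text{for all }k\ge k_0,
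\]
and $C_R(k)\gtrsim k^{1/2}$ along a sequence $k\to\infty$.
\end{theorem}

Our second result shows that a change of hypothesis is unavoidable, because the exponent in \eqref{old} is optimal for the class on which it was proved.

\begin{theorem}\label{thm:bragg}
There are a Lipschitz obstacle in $\R^3$ with $x_3n_3\ge0$ almost everywhere on $\Gamma$, and a sequence $k_j\to\infty$, such that $\log C_R(k_j)/\log k_j\to1$ for every $R>R_\Gamma$.
\end{theorem}

We do not determine the optimal exponent for the whole class of $(R_0,R_1)$ obstacles in 2-d. By \eqref{old} and Theorem \ref{thm:intro} it lies in $[1/2,1]$.

\subsection{Statement of the resolvent estimates}

\subsubsection{Geometric definitions}

The next definition refers to Cartesian coordinates $(s,y)\in\R\times\R^{d-1}$, which may differ from one channel to another.

\begin{definition}[Mirror pair and channel]\label{def:chan}
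A \emph{mirror pair} consists of bounded open convex polytopes $K_0\subset\{s<0\}$ and $K_1\subset\{s>a\}$, where $a>0$, having faces $\{0\}\times M_0$ and $\{a\}\times M_1$ (the \emph{mirrors}) such that $0\in G:=\operatorname{int}(M_0\cap M_1)$.

The set $\Sigma=(0,a)\times D$ is a \emph{channel} of $\Oi$ if, for some $\ell>0$, $\Oi$ coincides with $K_0\cup K_1$ in $\Sigma^\ell:=(-\ell,a+\ell)\times D$, and either
\begin{itemize}
\item[(i)] $D=\R^{d-1}$ (a \emph{gap}); or
\item[(ii)] $d=2$, $D=(0,\infty)$, $K_0$ and $K_1$ are symmetric under $y\mapsto-y$, and $(-\ell,a+\ell)\times\{0\}\subset\overline{\Oi}$ (a \emph{notch}).
\end{itemize}
The \emph{trapping region} of the channel is $(0,a)\times(G\cap D)$.
\end{definition}

For a real vector field $Z$, let $Z'$ be the symmetric part of its Jacobian matrix. We call $Z$ \emph{admissible} if it is smooth near $\overline{\Oe}$, $Z'\ge0$ on $\overline{\Oe}$, and $Z\cdot n\ge0$ almost everywhere on $\Gamma$.

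\begin{definition}[Channel obstacle]\label{def:obst}
$\Oi$ is a \emph{channel obstacle} if it has a finite, nonempty family of channels for which the sets $\overline{\Sigma^\ell}$ are pairwise disjoint, and there is an admissible $Z$ with $Z'$ positive definite at every point of $\overline{\Oe}$ outside the closures of these channels. We write $T$ for the union of their trapping regions.
\end{definition}

Thus Morawetz's nontrapping condition is allowed to degenerate on the channels, and nowhere else. Away from the channels $\Gamma$ need only be Lipschitz.

\begin{remark}[Examples]\label{rem:ex}\rm
(a) Every mirror pair $K_0\cup K_1$ is a channel obstacle. On the faces of $K_0$ other than the mirror, $x\cdot n\ge c>0$ by convexity, and likewise $(x-(a,0))\cdot n\ge c$ for $K_1$. Take $Z=(h(s),y)$, where $h=0$ on $[0,a]$, $h'>0$ elsewhere, $|h(s)-s|\le c$ for $s<0$, and $|h(s)-s+a|\le c$ for $s>a$.

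(b) Cut rectangular notches perpendicularly into the interiors of the sides of a convex polygon. Suppose that the closed half-strips they define are disjoint, and that their midlines share a point $x_0\in\overline{\Oi}$; for one notch this is automatic. Start from $Z=x-x_0$. In each $\Sigma^\ell$, with $\ell$ small, replace the component $s-a/2$ by $h(s)$, where $h=0$ on $[0,a]$, $h'>0$ elsewhere, and $h=s-a/2$ outside $(-\ell/2,a+\ell/2)$. This field satisfies Definition \ref{def:obst}.

These examples include the obstacles of \cite[Figures 1.1(c), 1.2 and 1.3]{CSGS}. They also include the square with two notches in different directions at the end of \cite[\S1.2.1]{CSGS}, to which \eqref{old} does not apply.
\end{remark}

\subsubsection{Upper and lower bounds}

We write $\|v\|_D:=\|v\|_{L^2(D)}$, dropping $D$ when it is the whole domain of $v$, and $\|v\|_{H^1_k(D)}^2:=\|\nabla v\|_D^2+k^2\|v\|_D^2$. On $\Gamma$ the gradient is the surface gradient.

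\begin{theorem}[Resolvent estimates]\label{thm:upper}
Let $\Oi$ be a channel obstacle, $R>R_\Gamma$ and $k_0>0$. For $f\in L^2(\Omega_R)$ and $k\ge k_0$, the solution of \eqref{bvp} satisfies
\begin{equation}\label{main}
k^{-3/4}\|u\|_{H^1_k(\Omega_R)}+\|u\|_{H^1_k(\Omega_R\setminus T)}
\lesssim k^{3/4}\|f\|_T+\|f\|_{\Omega_R\setminus T}.
\end{equation}
\end{theorem}

The corresponding estimate in \cite[Theorem 1.10]{CSGS} has $k^{\mp1}$ in place of $k^{\mp3/4}$, and gives the nontrapping bound only outside a ball containing $T$. In \eqref{main} the nontrapping bound holds up to the boundary of $T$.

\begin{theorem}[Sharpness]\label{thm:lower}
Let $\Oi$ be a channel obstacle and $R>R_\Gamma$. Fix one of its channels and a Dirichlet eigenvalue $\kappa$ of $-\Delta_y$ on $G\cap D$. Then
\[
C_R(k_m)\gtrsim k_m^{1/2},\qquad k_m:=\sqrt{(m\pi/a)^2+\kappa},\quad m\in\mathbb N.
\]
\end{theorem}

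\subsection{Discussion of related results}

\paragraph{Open resonators and cavities.}
Vainshtein's asymptotic theory of two thin plane mirrors \cite{Va} predicts a diffraction loss of order $k^{-3/2}$ per reflection. A resonance of that width corresponds to a resolvent of size $k^{1/2}$, so our exponent is the one this theory suggests. Our proofs do not use those asymptotics. For a 2-d rectangular cavity in an infinite ground plane, where variables separate on both sides of the aperture, wavenumber-explicit stability estimates were proved in \cite{BYZ,BY}; see also the computations in \cite{DLS}.

\paragraph{Sources of the methods.}
Degenerate Morawetz multipliers were brought to this problem in \cite{CSGS}, and Lemma \ref{lem:mor} is a variant of the argument there. The damped extension in Lemma \ref{lem:ext} is due to Baskin, Spence and Wunsch \cite{BSW}. Our use of Jensen's inequality in Lemma \ref{lem:edge} follows the classical proof of the Logvinenko--Sereda theorem; see \cite{HJ}.

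The proof of Theorem \ref{thm:bragg} combines whispering-gallery modes \cite{BB} with a resonant perturbation of Wigner--von Neumann type, analysed in Pr\"ufer variables as in \cite{KLS}. Assembling one obstacle from infinitely many tuned pieces is also the strategy of Chandler-Wilde and Sadeghi \cite{CS}, who obtain arbitrarily fast growth for obstacles that are not Lipschitz.

\subsection{Applications to variational and integral-equation formulations}

Let $P^+_{DtN}$ be the exterior Dirichlet-to-Neumann map. Let $\beta_R$ be the inf-sup constant, in the $H^1_k(\Omega_R)$ norm, of the standard variational formulation of \eqref{bvp}, and let $A'_{k,\eta}=\frac12I+D_k'-\ri\eta S_k$ be the combined-field operator; see \cite[\S\S1.4, 1.5]{CSGS}.

\begin{corollary}
For a channel obstacle and $k\ge k_0$,
\[
\|P^+_{DtN}\|_{H^1_k(\Gamma)\to L^2(\Gamma)}\lesssim k^{3/2},\qquad \beta_R^{-1}\lesssim k^{5/2},
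\]
and $\beta_R^{-1}\sim k^{5/2}$ for $k=k_m$. For a mirror pair and $\eta=ck$ with $c\in\R\setminus\{0\}$, also $\|(A'_{k,\eta})^{-1}\|_{L^2(\Gamma)\to L^2(\Gamma)}\lesssim k^{3/2}$.
\end{corollary}

Indeed, by \cite[Lemmas 4.2, 5.1 and 6.2]{CSGS}, a bound $\|u\|_{H^1_k(\Omega_R)}\lesssim K(k)\|f\|$ bounds these three quantities by $K$, $kK$ and $K$, the last when each component of $\Oi$ is star-shaped with respect to a ball. Conversely, $\beta_R^{-1}\ge k^2C_R(k)$ by \cite[Lemma 5.1]{CSGS}. The previous exponents were $2$, $3$ and $2$.

\subsection{Outline of the paper}

Section \ref{sec:pre} collects the multiplier estimates. Theorems \ref{thm:upper}, \ref{thm:lower} and \ref{thm:bragg} are proved in \S\ref{sec:upper}, \S\ref{sec:lower} and \S\ref{sec:bragg}. Since $C_R(k)$ is positive and locally bounded on $(0,\infty)$, we assume from now on that $k$ is large.

\section{Preliminaries}\label{sec:pre}

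\subsection{Morawetz-type estimates}

Let $Z$ and $\alpha$ be smooth and real, let $\beta\in\R$, and put $\cZ w:=Z\cdot\nabla w-\ri k\beta w+\alpha w$. If $w\in H^1_0(\Oe)$ has bounded support and $\cL w\in L^2(\Oe)$, then $\partial_nw\in L^2(\Gamma)$ by Ne\v cas' theorem, and \cite[Lemma 2.2]{CSGS} gives
\begin{multline}\label{id}
\int_{\Oe}\Big(2Z'\nabla w\cdot\nabla\bar w+(\nabla\cdot Z-2\alpha)(k^2|w|^2-|\nabla w|^2)-\Delta\alpha\,|w|^2\Big)\\
+\int_\Gamma Z\cdot n\,|\partial_nw|^2=-2\Re\int_{\Oe}\overline{\cZ w}\,\cL w .
\end{multline}
Now let $w=u$ solve \eqref{bvp} with $f\in L^2(\Omega_R)$. Then \eqref{id} holds with $\Omega_R$ in place of $\Oe$ and with $\le$ in place of $=$, provided that $\beta=R$ and that, near $\partial B_R$, $Z=x$ and $2\alpha$ is a constant $\ge d-1$ \cite[Lemma 2.4 and the proof of Lemma 3.1]{CSGS}. Moreover \cite[Lemma 2.6]{CSGS},
\begin{equation}\label{green}
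\|\nabla u\|_{\Omega_R}^2\le k^2\|u\|_{\Omega_R}^2+\|f\|\,\|u\|_{\Omega_R}.
\end{equation}
Throughout the paper,
\[
E:=\int_{\Oe}|f|\big(|\nabla u|+k|u|\big)+\|f\|^2 .
\]
By \eqref{green}, $E\lesssim(kC_R(k)+1)\|f\|^2$.

\begin{lemma}\label{lem:mor}
Let $Z$ be admissible and $R_\Gamma<R'<R$. Let $O$ be an open set containing every point of $\overline{\Omega_{R'}}$ at which $Z'$ is singular. Then, for $f\in L^2(\Omega_R)$,
\[
\int_{\Omega_{R'}}Z'\nabla u\cdot\nabla\bar u+\int_\Gamma Z\cdot n\,|\partial_nu|^2+\|u\|^2_{H^1_k(\Omega_R\setminus O)}\lesssim E+\|u\|^2_{\Omega_R}.
\]
\end{lemma}

\begin{proof}
Choose smooth $\chi_1,\chi_2\ge0$, with $\chi_1$ nondecreasing, zero on $[0,R_\Gamma]$ and one on $[R',\infty)$, and with $\chi_2$ one on $[0,R']$ and zero near $R$. Put $\tilde Z:=\epsilon\chi_2(|x|)Z+\chi_1(|x|)x$. Since $(\chi_1x)'\ge\chi_1I$, for small $\epsilon>0$ we have $\tilde Z'\ge\epsilon Z'$ on $\overline{\Omega_{R'}}$ and $\tilde Z'\ge I/2$ for $R'\le|x|\le R$.

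Hence there is a smooth $\theta$, with $0\le\theta\le1$ and $\theta I\le\tilde Z'$ on $\overline{\Omega_R}$, which equals a positive constant outside $O$ and near $\partial B_R$. Use the inequality form of \eqref{id} with $\tilde Z$ and $2\alpha=\nabla\cdot\tilde Z-\theta$. The first two terms of the integrand sum to at least $\tilde Z'\nabla u\cdot\nabla\bar u+\theta k^2|u|^2$. The third contributes $O(\|u\|^2_{\Omega_R})$, and the right-hand side is $O(E)$.
\end{proof}

\subsection{A damped extension}

\begin{lemma}[{\cite[Lemmas 2.3 and 3.3]{BSW}}]\label{lem:ext}
For $\Psi\in H^1(\Gamma)$, let $W\in H^1(\Oe)$ solve $\cL W=-\ri kW$ with $W=\Psi$ on $\Gamma$. Then $\|W\|_{H^1_k(\Oe)}+\|\partial_nW\|_\Gamma\lesssim\|\Psi\|_{H^1_k(\Gamma)}$.
\end{lemma}

\section{Proof of Theorem \ref{thm:upper} on resolvent estimates}\label{sec:upper}

\subsection{The ideas behind the proof}

Lemma \ref{lem:mor} reduces the theorem to an estimate for compactly supported functions near one mirror pair. Until \S\ref{sec:glue}, let $\Oi=K_0\cup K_1$, $\Sigma=(0,a)\times\R^{d-1}$, and let $\Gamma'$ be the union of the faces other than the mirrors. By Remark \ref{rem:ex}(a), we can take $\ell$ so small that
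\begin{equation}\label{side}
(0,y)\cdot n\ge c>0\quad\text{on }\Gamma'\cap\Sigma^\ell .
\end{equation}
Put
\[
\delta:=k^{-1/2},\qquad T_t:=\{(s,y)\in T:\dist(y,\partial G)>t\}.
\]

\begin{proposition}\label{prop:loc}
Fix $N\ge0$ and a compact subset of $\Sigma^\ell$. If $U\in H^1_0(\Oe)$ is supported in that subset and $\cL U=-F\in L^2(\Oe)$, then
\begin{align}
\|U\|_{H^1_k(\Oe\setminus T_{N\delta})}&\lesssim\|F\|,\label{loc1}\\
\|U\|&\lesssim\|F\|_T+k^{-1/4}\|F\|.\label{loc2}
\end{align}
\end{proposition}

Multipliers alone give $\|U\|\lesssim\|F\|$, which leads to \eqref{old}. To gain the factor $k^{-1/4}$, we first bound the Cauchy data of $U$ on the planes of the mirrors, off the mirrors themselves (Lemmas \ref{lem:high} and \ref{lem:cauchy}). It follows that the Neumann datum on a mirror is almost reproduced by a round trip across the gap. That datum is supported on one side of each edge, so its Fourier transform lies in a Hardy space. Together these facts force it to be small within distance $\delta$ of the edges (Lemma \ref{lem:edge}). A last multiplier argument, applied after averaging at scale $\delta$, then gives \eqref{loc2}.

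\subsection{Lemmas \ref{lem:high}--\ref{lem:edge} and the proof of Proposition \ref{prop:loc}}

Normalise $\|F\|=1$ and extend $U$ by zero into $\Oi$. A hat denotes the unitary Fourier transform in $y$, with dual variable $\eta$. Since $\Oe$ is a Lipschitz polyhedral domain, $U\in H^{3/2+\epsilon}(\Oe)$ for some $\epsilon>0$ \cite{Da}. In particular $s\mapsto\nabla U(s,\cdot)$ has one-sided limits in $L^2(\R^{d-1})$. Define
\[
g_0:=U(0,\cdot),\qquad p_0:=\partial_sU(0-,\cdot),\qquad v_0:=1_{M_0}\,\partial_sU(0+,\cdot).
\]
Then $g_0$ and $p_0$ vanish on $M_0$, and $\partial_sU(0+,\cdot)=p_0+v_0$. Define $g_1,p_1,v_1$ in the same way after the reflection $s\mapsto a-s$. Every estimate proved at one mirror holds at the other by symmetry.

\begin{lemma}\label{lem:high}
We have
\begin{equation}\label{basic}
\|U\|+\|\nabla_yU\|+\|\partial_nU\|_{\Gamma'}\lesssim1,\qquad\|\hat v_0\|_{\{|\eta|>k/2\}}\lesssim1 .
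\end{equation}
\end{lemma}

\begin{proof}
With $Z=(0,y)$, $2\alpha=d-1$ and $\beta=0$, \eqref{id} and \eqref{side} give
\[
\|\nabla_yU\|^2+\|\partial_nU\|_{\Gamma'}^2\lesssim\|\nabla_yU\|+\|U\|.
\]
Poincar\'e's inequality in $y$ gives $\|U\|\lesssim\|\nabla_yU\|$, and the first bound follows.

Let $\psi\in C_c^\infty(\R^{d-1})$. There is a $\Psi$ that equals $\psi$ on the first mirror, vanishes on $\partial K_1$, and satisfies $\|\Psi\|_{H^1_k(\Gamma)}\lesssim\|\psi\|_{H^1_k(\R^{d-1})}$. To construct it, pull $\psi$ back by the central projection onto $\{s=0\}$ from a point of $K_0$, which is bi-Lipschitz on a neighbourhood of the mirror in $\partial K_0$, and cut off.

Let $W$ be given by Lemma \ref{lem:ext}, and let $e$ be a unit vector in a $y$-direction. Integrate
\[
\nabla\cdot\big[\partial_eU\,\nabla W+\partial_eW\,\nabla U+(k^2UW-\nabla U\cdot\nabla W)e\big]=\partial_eU\,\cL W+\partial_eW\,\cL U
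\]
over $\Oe$; this is the polarised form of \cite[Lemma 2.2]{CSGS} with $Z=e$. Since $\nabla U=n\,\partial_nU$ on $\Gamma$, we get
\[
\int_\Gamma\partial_nU\,\partial_eW=\int_{\Oe}\big(\ri kW\partial_eU+F\,\partial_eW\big).
\]
On the mirrors $\partial_e$ is tangential, so they contribute $\int v_0\,\partial_e\psi$. The first bound in \eqref{basic} and Lemma \ref{lem:ext} control all the other terms, and give $|\int v_0\,\partial_e\psi|\lesssim\|\psi\|_{H^1_k(\R^{d-1})}$. By duality, $\||\eta|(k^2+|\eta|^2)^{-1/2}\hat v_0\|\lesssim1$.
\end{proof}

\begin{lemma}\label{lem:cauchy}
We have $\|U\|_{H^1_k(\{s<0\})}\lesssim1$ and
\begin{equation}\label{cauchy}
\|p_0\|+k\|\hat g_0\|_{\{|\eta|\le k/2\}}+k^{1/2}\|g_0\|\lesssim1 .
\end{equation}
\end{lemma}

\begin{proof}
Let $I(s):=\int(|\partial_sU|^2+k^2|U|^2-|\nabla_yU|^2)\rd y$. Use \eqref{id} with $\alpha=\beta=0$ and $Z=(h(s),0)$, where $|h|\le1$ and $h=0$ for $s\ge0$. By \eqref{basic},
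\[
\Big|\int h'(s)I(s)\rd s\Big|\lesssim1+\|\partial_sU\|_{\{s<0\}}.
\]
Letting $h$ tend to a step function gives the same bound for $|I(s)|$, for almost every $s<0$. Integrating over $(-\ell,0)$ and using $\|\nabla_yU\|\lesssim1$, we obtain $\|U\|_{H^1_k(\{s<0\})}\lesssim1$. Hence $\|g_0\|^2\le2\|U\|_{\{s<0\}}\|\partial_sU\|_{\{s<0\}}\lesssim k^{-1}$, and
\[
I(0-)=\|p_0\|^2+\int(k^2-|\eta|^2)|\hat g_0|^2\rd\eta\lesssim1 .
\]

It remains to show that $\|\gamma\hat g_0\|_{\{|\eta|>k\}}\lesssim1$, where $\gamma:=(|\eta|^2-k^2)^{1/2}$. Green's formula with $e_\eta:=\re^{-\ri y\cdot\eta-\gamma|s|}$ gives
\[
2(2\pi)^{(d-1)/2}\gamma\hat g_0(\eta)=\int_{\Oe}Fe_\eta-\int_\Gamma\partial_nU\,e_\eta .
\]
The volume term is bounded in $L^2(\{|\eta|>k\})$ by Plancherel's theorem. So are the contributions of the mirrors and of faces parallel to them, by \eqref{basic}.

After a rigid motion in $y$, any other face lies in a half-plane (a half-line if $d=2$) on which $|s|=\tau\sin\vartheta$ and $y_1=\tau\cos\vartheta$, with $\tau\ge0$ and $\sin\vartheta>0$. Let $q(\tau,\eta_2)$ be the Fourier transform in $y_2$ of $\partial_nU$ restricted to this face. Here and below, $\eta_2=0$ and there is no such transform if $d=2$. With $\eta_*:=(k^2-\eta_2^2)_+^{1/2}$, we have $\gamma\ge|\eta_1|-\eta_*\ge0$ for $|\eta|>k$. The contribution of the face is therefore at most a constant times
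\[
\int_0^\infty|q(\tau,\eta_2)|\,\re^{-(|\eta_1|-\eta_*)\tau\sin\vartheta}\rd\tau .
\]
The Laplace transform is bounded on $L^2(0,\infty)$, so this has norm $\lesssim\|\partial_nU\|_{\Gamma'}\lesssim1$.
\end{proof}

For $|\eta|\le k/2$ let $\mu:=(k^2-|\eta|^2)^{1/2}$. In the gap, $\partial_s^2\hat U+\mu^2\hat U=-\hat F$. Duhamel's formula and \eqref{cauchy} give
\begin{equation}\label{oneway}
\big\|(\partial_s\pm\ri\mu)\hat U(s,\cdot)-\re^{\pm\ri s\mu}\hat v_0\big\|_{\{|\eta|\le k/2\}}\lesssim1,\qquad0<s<a .
\end{equation}
Subtract the two expressions, let $s\to a$, and use \eqref{cauchy} for $g_1$. Together with \eqref{basic}, this yields
\begin{equation}\label{round}
\|b\hat v_0\|\lesssim1,\qquad b(\eta):=\begin{cases}|\sin a\mu|,&|\eta|\le k/2,\\ 1,&|\eta|>k/2.\end{cases}
\end{equation}

\begin{lemma}[Estimate at an edge]\label{lem:edge}
Suppose that, after a rigid motion in $y$, $M_0\subset\{y_1\le0\}$. Then
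\[
\|\re^{y_1/\delta}v_0\|\lesssim1,\qquad\|U\|_{H^1_k(\Sigma\cap\{y_1\ge-N\delta\})}\lesssim1 .
\]
\end{lemma}

\begin{proof}
Fix $\eta_2$. Where $|\eta|\le k/2$ we have $|\partial_{\eta_1}^2\mu|\ge1/k$. By van der Corput's lemma, the integral of $\re^{2\ri ja\mu}$ over any $\eta_1$-interval in this set is $O((k/j)^{1/2})$, for $j\ge1$. We insert this in the series
\[
\log\frac1{|\sin x|}=\log2+\sum_{j\ge1}\frac{\cos2jx}{j},
\]
applying Fatou's lemma to its Abel means, which are nonnegative. It follows that $\log(1/b)$ has integral $O(k^{1/2})$ over every interval of length $k^{1/2}$. If $P$ is the Poisson kernel of the upper half-plane at height $k^{1/2}$, then $P*\log(1/b)\lesssim1$, uniformly in $\eta$.

For almost every $\eta_2$, the function $\hat v_0(\cdot,\eta_2)$ is in the Hardy space $H^2$ of the upper half-plane. So $\log|\hat v_0|$ is bounded there by its Poisson integral. By Jensen's inequality,
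\[
|\hat v_0(\eta_1+\ri k^{1/2},\eta_2)|^2\le\exp\big(2P*\log(1/b)\big)\exp\big(P*\log|b\hat v_0|^2\big)\lesssim P*|b\hat v_0|^2 .
\]
Integrating in $\eta$ and using \eqref{round} proves the first bound.

For the second, we replace the propagators in \eqref{oneway} by multipliers that are bounded and analytic in the strip $0<\Im\eta_1\le k^{1/2}$. Let $|\eta_2|\le k/2$ and $k':=(k^2-\eta_2^2)^{1/2}$. Continue $\mu=(k'^2-\eta_1^2)^{1/2}$ to $\Im\eta_1\ge0$ with $\Re\mu\ge0$. Then
\[
\Im\mu\cdot\Re\eta_1\le0,\qquad|\Im\mu|\le|\mu-k'|=\frac{|\eta_1|^2}{|\mu+k'|}\le\frac{2|\eta_1|^2}{k}.
\]
Let $\chi(\eta_1):=\frac12\operatorname{erfc}(2\eta_1\sqrt{a/k})$. This function is entire, $\chi(\eta_1)+\chi(-\eta_1)=1$, and $|\chi(\eta_1)|\lesssim\exp(-4a(\Re\eta_1)_+^2/k)$ in the strip. Hence
\[
m_t(\eta):=\chi(\eta_1)\re^{\ri t\mu}+\chi(-\eta_1)\re^{\ri(t-2a)\mu},\qquad0\le t\le2a,
\]
is uniformly bounded in the strip. Put $m_t:=0$ for $|\eta_2|>k/2$, and let $m_t(D)$ be the corresponding Fourier multiplier. By the Paley--Wiener theorem,
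\begin{equation}\label{pw}
\|\re^{y_1/\delta}m_t(D)v_0\|\lesssim\|\re^{y_1/\delta}v_0\|\lesssim1 .
\end{equation}

For real $|\eta|\le k/2$ we have $|m_s-\re^{\ri s\mu}|\le2b$, $|m_{2a-s}-\re^{-\ri s\mu}|\le2b$ and $|k-\mu|\le|\eta|$. For $|\eta|>k/2$, the equation for $\hat U$ and interpolation on $(0,a)$ give
\[
\int_0^a\big(|\partial_s\hat U|^2+k^2|\hat U|^2\big)\rd s\lesssim\int_0^a\big(|\eta|^2|\hat U|^2+|\hat F|^2\big)\rd s .
\]
Thus \eqref{basic}, \eqref{oneway} and \eqref{round} imply
\[
\|(\partial_s+\ri k)U-m_s(D)v_0\|_\Sigma+\|(\partial_s-\ri k)U-m_{2a-s}(D)v_0\|_\Sigma\lesssim1 .
\]
With \eqref{pw} and $\|\nabla_yU\|\lesssim1$, this proves the second bound.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:loc}]
Each of $M_0$ and $M_1$ is a finite intersection of half-spaces. Apply Lemma \ref{lem:edge} to each half-space, and Lemma \ref{lem:cauchy} on both sides of the gap. This gives \eqref{loc1}, and also
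\begin{equation}\label{rim}
\|v_0\|_{\{\dist(y,\partial M_0)\le2\delta\}}\lesssim1 .
\end{equation}

Let $\varrho\ge0$ be a smooth even function of integral one, supported in the unit ball of $\R^{d-1}$. Write $w^\flat$ for the convolution of $w$, in $y$, with $\delta^{1-d}\varrho(\cdot/\delta)$. Then $U^\flat\in H^2(\Sigma)$ and $\cL U^\flat=-F^\flat$ in $\Sigma$. With $\cZ=y\cdot\nabla_y+(d-1)/2$, integration by parts in $\Sigma$ gives
\begin{equation}\label{last}
\|\nabla_yU^\flat\|_\Sigma^2=\Re\int_\Sigma F^\flat\,\overline{\cZ U^\flat}+\Re\Big[\int\partial_sU^\flat\,\overline{\cZ U^\flat}\rd y\Big]_{s=0+}^{s=a-}.
\end{equation}

In the volume term, $(1_TF)^\flat$ contributes $O(\|F\|_T\|\nabla_yU^\flat\|_\Sigma)$, by Poincar\'e's inequality. The rest of $F^\flat$ has norm at most one and vanishes in $T_\delta$. By \eqref{loc1}, its contribution is at most
\[
\|\cZ U^\flat\|_{\Sigma\setminus T_\delta}\lesssim\delta^{-1}\|U\|_{\Sigma\setminus T_{2\delta}}\lesssim k^{-1/2}.
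\]

At $s=0$ we have $\cZ U^\flat=\cZ g_0^\flat$, which vanishes at points of $M_0$ further than $\delta$ from $\partial M_0$. On the remaining set, $\partial_sU^\flat=(p_0+v_0)^\flat$ has norm $\lesssim1$, by \eqref{cauchy} and \eqref{rim}. The function $(1+|\eta|)|\hat\varrho(\delta\eta)|$ is $O(\delta^{-1})$ everywhere, and $O(1)$ for $|\eta|>k/2$. So \eqref{cauchy} gives $\|\cZ g_0^\flat\|\lesssim k^{-1/2}$. The same holds at $s=a$.

Therefore \eqref{last} yields $\|U^\flat\|_\Sigma\lesssim\|\nabla_yU^\flat\|_\Sigma\lesssim\|F\|_T+k^{-1/4}$. Finally, $\|U-U^\flat\|_\Sigma\lesssim\delta\|\nabla_yU\|\lesssim k^{-1/2}$ and $\|U\|_{\Oe\setminus\Sigma}\lesssim k^{-1}$. This proves \eqref{loc2}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:upper} from Proposition \ref{prop:loc}}\label{sec:glue}

Let $\Oi$ be a channel obstacle, and let $T_t$ now be the union of the corresponding sets over all channels. Reduce $\ell$ so that \eqref{side} holds for each mirror pair, and fix $R'>R_\Gamma$.

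For each channel choose $\zeta\in C_c^\infty((-\ell,a+\ell)\times\R^{d-1})$, even in $y$, with $\zeta=1$ on an open neighbourhood of $\overline\Sigma\cap\overline{B_{R'}}$. Take this neighbourhood so small that its intersection with $\Oe$ lies in $\Sigma^\ell$. Let $O$ be the union of these neighbourhoods; it contains $T$. It suffices to prove \eqref{main} for large $R$, so we may assume that $R>R'$ and that $B_R$ contains the support of each $\zeta$.

For a gap, let $U:=\zeta u$. For a notch, let $U$ be the odd extension in $y$ of $\zeta u|_{\{y>0\}}$, whose trace on $y=0$ vanishes. In both cases Proposition \ref{prop:loc} applies, with
\[
\|F\|\lesssim\|f\|+\|u\|_{H^1_k(\Omega_R\setminus O)},
\]
and $F=f$ on the trapping region (extended oddly for a notch). Summing over the channels and using Lemma \ref{lem:mor}, we obtain
\[
\|u\|^2_{H^1_k(\Omega_R\setminus T_{N\delta})}\lesssim E+\|u\|_{\Omega_R}^2,\qquad
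\|u\|^2_{\Omega_R}\lesssim\|f\|_T^2+k^{-1/2}\big(E+\|u\|_{\Omega_R}^2\big).
\]
For large $k$ the last term can be absorbed. Since $\|f\|^2\le E$, it follows that
\begin{equation}\label{two}
\|u\|^2_{H^1_k(\Omega_R\setminus T_{N\delta})}\lesssim E,\qquad\|u\|^2_{\Omega_R}\lesssim\|f\|_T^2+k^{-1/2}E .
\end{equation}

Let $X$ and $Y$ be the left- and right-hand sides of \eqref{main}. By \eqref{two} and \eqref{green}, $X^2\lesssim E+Y^2$. Splitting the integral in $E$ between $T$ and its complement gives $E\lesssim XY+Y^2$. Hence $X\lesssim Y$. \qed

\section{Proof of Theorem \ref{thm:lower} on sharpness}\label{sec:lower}

We use a quasimode whose error is large, but is concentrated in the layer where \eqref{two} gives a nontrapping bound.

Let $k=k_m$, and let $\varphi$ be a real Dirichlet eigenfunction of $G\cap D$ with eigenvalue $\kappa$. For a notch, extend it oddly to $G$. Then extend it by zero. Since $G$ is convex, $\varphi\in H^2(G)$. Choose $r_0>0$ with $\{|y|\le r_0\}\subset G$, and put $\lambda:=1-\delta/r_0$ and $\varphi_\lambda:=\varphi(\cdot/\lambda)$. By convexity, $\varphi_\lambda^\flat$ is supported in $\overline G$. As distributions,
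\[
(\Delta_y+\kappa\lambda^{-2})\varphi_\lambda=\omega\,\sigma,
\]
where $\sigma$ is surface measure on $\partial(\lambda G)$ (counting measure if $d=2$) and $\|\omega\|_{L^2(\sigma)}\lesssim1$. Since $\sigma^\flat\lesssim\delta^{-1}$, the Cauchy--Schwarz inequality gives $\|(\omega\sigma)^\flat\|\lesssim\delta^{-1/2}=k^{1/4}$.

Let $\Phi:=\sin(m\pi s/a)\varphi_\lambda^\flat(y)$ in the channel, and $\Phi:=0$ elsewhere. Then $\Phi\in H^1_0(\Oe)$, $\|\Phi\|\sim1$, and
\[
\cL\Phi=\kappa(1-\lambda^{-2})\Phi+\Phi_1 .
\]
Here $\|\Phi_1\|\lesssim k^{1/4}$, and $\Phi_1$ vanishes outside $T\setminus T_{N\delta}$ for some fixed $N$.

Let $u$ solve \eqref{bvp} with $f=\Phi$. Green's identity gives $\|\Phi\|^2=-\int u\,\cL\Phi$. By the first bound in \eqref{two} and $E\lesssim kC_R(k)+1$,
\[
1\lesssim k^{-1/2}\|u\|_T+k^{1/4}\|u\|_{T\setminus T_{N\delta}}
\lesssim k^{-1/2}C_R(k)+\big(k^{-1/2}C_R(k)\big)^{1/2}+k^{-3/4}.
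\]
Hence $C_R(k)\gtrsim k^{1/2}$. \qed

\section{Proof of Theorem \ref{thm:bragg} on general $(R_0,R_1)$ obstacles}\label{sec:bragg}

\subsection{The ideas behind the proof}

We use cylindrical coordinates $(r,\vartheta,z)$, with $z=x_3$, and build a cavity $r<\rho(z)$ with $\rho$ nondecreasing. A whispering-gallery wave on its wall acquires a growing vertical wavenumber $\xi$ as the cavity widens. On a smooth wall its amplitude would decay like $\xi^{-1/2}$. We concentrate the widening near the nodes of the wave, which makes the decay almost $\xi^{-1}$. The corrugation also creates higher harmonics. These carry no energy away, because the wave is in the lowest radial mode and so they are evanescent.

The next proposition describes one such stretch of wall.

\begin{proposition}\label{prop:stage}
Let $0<\varepsilon,\ell<1/10$. For some arbitrarily large $k$ there are a continuous, piecewise smooth, nondecreasing $\rho:[0,2\ell]\to[1,1+\ell]$, and functions $v\ne0$, $G_0$, $G_1$, with the following properties. The functions are smooth on the closure of $D:=\{0<z<2\ell,\ r<\rho(z)\}$, and vanish for $r\le1-\ell$ and near $z=2\ell$. Moreover
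\[
\cL v=G_0+\partial_zG_1,\qquad
\|G_0\|_D+\|G_1\|_D+\big\||n_3|^{-1/2}v\big\|_{\partial D}\le k^{-1+4\varepsilon}\|v\|_D ,
\]
where the boundary norm is taken over the set on which $v\neq0$.
\end{proposition}

\subsection{Proof of Proposition \ref{prop:stage}}

Constants may depend on $\varepsilon$, $\ell$ and orders of differentiation. We write $a\lessapprox b$ if $a\le C(\log k)^Cb$.

\paragraph{Step 1: coordinates.}
Let $m$ be a large integer and $\nu:=(m^2-1/4)^{1/2}$. The wavenumber $k\sim\nu$ is fixed in Step 2. Put
\[
\Lambda:=(2-4\varepsilon)\ell^{-1}\log k,\qquad t=t(s):=k^{-2+2\varepsilon}\re^{\Lambda s},\qquad-1/\Lambda\le s\le\ell,
\]
so that $t\le t(\ell)=k^{-2\varepsilon}$. Define coordinates $(p,s)$, with $0\le p\le1/2$, by
\[
r=1-p+t\cos\Lambda p,\qquad z=s+t\sin\Lambda p .
\]
This map is conformal, and differs from $(1-p,s)$ by $o(1)$ in $C^1$. Its conformal factor is $J=1+2\Lambda t\sin\Lambda p+\Lambda^2t^2$. Thus
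\begin{equation}\label{conj}
\cL\big(r^{-1/2}\re^{\ri m\vartheta}w\big)=r^{-1/2}\re^{\ri m\vartheta}J^{-1}\cP w,\qquad\cP:=\partial_s^2+\partial_p^2-V,
\end{equation}
where $V(p,t):=J(\nu^2r^{-2}-k^2)$.

Write $V(p,t)-V(0,t)=\nu^2pB(p,t)$, for $0\le t\le k^{-2\varepsilon}$. All derivatives of $B$ are $\lessapprox1$ in modulus, and $B(p,0)=((1-p)^{-2}-1)/p=2+O(p)$. Fix a small $p_0<\ell$. Using a fixed cut-off, change $B$ for $p>p_0$ so that $B=2$ for $p\ge2p_0$. For large $k$ we then have $|B-2|\le1/10$ for all $p\ge0$.

\paragraph{Step 2: the radial problem.}
Let $X:=\nu^{2/3}p$, and consider $-\partial_X^2+XB$ on $X>0$, with a Dirichlet condition at $0$. By the min-max principle and the values $2.33\ldots$ and $4.08\ldots$ of the first two Airy eigenvalues, its first eigenvalue $\lambda(t)$ is below $4$ and its second is above $6$. Let $Y(X,t)\ge0$ be the normalised ground state, and put $L:=-\partial_X^2+XB-\lambda$ and $\kappa(t):=\partial_XY(0,t)$. Since $\lambda(0)$ does not involve $k$, we may define $k^2:=\nu^2+\nu^{4/3}\lambda(0)$.

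For each fixed $c\ge0$, all $\sigma\ge0$, and $w$ in the domain of $L$,
\begin{equation}\label{agmon}
(1+\sigma)\|\re^{cX}w\|\lesssim\|\re^{cX}(L+\sigma)w\|+(1+\sigma)|\langle w,Y\rangle| ,
\end{equation}
with norms in $L^2(\mathrm dX)$. For $c=0$ this follows from the spectral gap. The general case then follows from
\[
\Re\langle(L+\sigma)w,\re^{2cX}w\rangle\ge\int(XB-\lambda-c^2+\sigma)\re^{2cX}|w|^2\ge(1+\sigma)\|\re^{cX}w\|^2-C\|w\|^2,
\]
which is justified by truncating the weight. Differentiating $LY=0$ and $\|Y\|=1$ in $t$, and using \eqref{agmon} inductively, gives
\begin{equation}\label{Y}
|\partial_t^i\lambda|+|\partial_t^i\kappa|+\|\re^{cX}\partial_X^{i'}\partial_t^iY\|\lessapprox1 .
\end{equation}
Here the $X$-derivatives are bounded using the equation. Multiplying $LY=0$ by $\partial_XY$ gives $\kappa^2=\int\partial_X(XB)Y^2=2+o(1)$.

Let $Q(t):=-V(0,t)-\nu^{4/3}\lambda(t)$. Then $Q(0)=0$, $\nu^{-2}\partial_tQ=2+o(1)$, and $|\nu^{-2}\partial_t^iQ|\lessapprox1$. Put $\xi(s):=Q(t(s))^{1/2}$. With primes denoting $s$-derivatives,
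\begin{equation}\label{xi}
\xi^2=(2+o(1))\nu^2t,\qquad\xi'/\xi=(\tfrac12+o(1))\Lambda,\qquad|\partial_s^i\xi|\lessapprox\xi,\qquad k^\varepsilon\lesssim\xi\lesssim k^{1-\varepsilon}.
\end{equation}
For $p\le p_0$ we have $\cP=\partial_s^2+\xi^2-\nu^{4/3}L$.

For each fixed odd integer $j$, let $\sigma_j:=(j^2-1)\nu^{-4/3}\xi^2$, so that $0\le\sigma_j\lesssim k^{2/3}$. Define $\omega_j(X,s)$ by
\begin{equation}\label{om}
(L+\sigma_j)\omega_j=-\kappa Y,\qquad\omega_j|_{X=0}=1,\qquad\langle\omega_j,Y\rangle=0 .
\end{equation}
To solve this, fix $\chi_0\in C_c^\infty([0,\infty))$ with $\chi_0(0)=1$, and let $\omega^0:=\chi_0-\langle\chi_0,Y\rangle Y$. Integration by parts gives $\langle(L+\sigma_j)\omega^0,Y\rangle=-\kappa$. So the Dirichlet problem for $\omega_j-\omega^0$ has right-hand side orthogonal to $Y$, and is uniquely solvable in $Y^\perp$.

Apply \eqref{agmon} to this problem and to its $s$-derivatives, noting that $|\partial_s^i\sigma_j|\lessapprox\sigma_j$. By the equation and interpolation, each $X$-derivative costs at most a factor $(1+\sigma_j)^{1/2}\lesssim k^{1/3}$. Hence
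\begin{equation}\label{om2}
\|\re^{cX}(k^{-1}\partial_p)^{i'}\partial_s^i\omega_j\|\lessapprox1 .
\end{equation}
Also $|\omega_j|\lesssim1$: this follows from the maximum principle if $\sigma_j\ge5$, and from Sobolev embedding otherwise. So $|\partial_X^2\omega_j|\lesssim1+\sigma_j$ on $[0,1]$, and interpolation gives
\begin{equation}\label{om3}
|\partial_p\omega_j|\lesssim k\quad\text{for }0\le X\le1 .
\end{equation}

\paragraph{Step 3: the vertical oscillation.}
Fix an integer $N\ge1/\varepsilon$, and let
\[
P(\phi):=C_N-2(1-\varepsilon)\sum_{j=1}^{N-1}\Big(1-\frac jN\Big)\frac{\sin2j\phi}{j},
\]
with $C_N$ so large that $P\ge0$. The Fej\'er kernel is nonnegative, so $\partial_\phi P\le2(1-\varepsilon)$. The mean of $P\sin\phi\cos\phi-\cos^2\phi$ is
\begin{equation}\label{mean}
-\tfrac12(1-\varepsilon)(1-1/N)-\tfrac12\le-1+\varepsilon .
\end{equation}
Let $\chi:\R\to[0,1]$ be smooth, zero on $(-\infty,1]$ and one on $[2,\infty)$. Put $q:=\xi'\chi(\Lambda s)P(\phi)$, where $\phi(s)$ and $A(s)$ solve
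\begin{equation}\label{pruefer}
\phi'=\xi-\frac q\xi\sin^2\phi+\frac{\xi'}\xi\sin\phi\cos\phi,\qquad
\frac{A'}A=\frac q\xi\sin\phi\cos\phi-\frac{\xi'}\xi\cos^2\phi,
\end{equation}
with $\phi(0)=0$ and $A(0)=1$. Then $\psi:=A\sin\phi$ satisfies
\[
\psi'=\xi A\cos\phi,\qquad\psi''+\xi^2\psi=q\psi .
\]

For any fixed trigonometric polynomial $H$, we have $|(\partial_\phi H)(\phi)-\xi^{-1}(H(\phi))'|\lessapprox\xi^{-1}$. So, after one integration by parts, the mean-zero part of $A'/A$ contributes $\lessapprox k^{-\varepsilon}$ to $\log A$. By \eqref{mean}, $A\lesssim(\xi/\xi(0))^{-1+\varepsilon}$. Therefore
\begin{equation}\label{amp}
A\xi\lesssim k^{2\varepsilon},\qquad\text{and}\qquad A\sim1\ \text{ for }|s|\le1/\Lambda .
\end{equation}

\paragraph{Step 4: the wall.}
The wall is the curve $p=h(s):=q/(\nu\kappa)^2$, $0\le s\le\ell$, and the cavity lies on the side $p>h$. We have $0\le h\lessapprox\xi/k^2$. By \eqref{xi} and \eqref{pruefer},
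\[
h'=\Lambda t\big(\tfrac12\chi(\Lambda s)\partial_\phi P+o(1)\big).
\]
Along the wall, it follows that
\[
\frac{\mathrm dz}{\mathrm ds}=1+o(1),\qquad
\frac{\mathrm dr}{\mathrm ds}=\Lambda t\big(1-\tfrac12\chi(\Lambda s)\partial_\phi P+o(1)\big)\ge\tfrac12\varepsilon\Lambda t .
\]
So the wall is the graph of an increasing function $\rho$, with $1\le\rho\le1+o(1)$, over $0\le z\le\ell+o(1)$. On it, $|n_3|\gtrsim t$. Continue $\rho$ as a constant up to $z=2\ell$.

\paragraph{Step 5: the quasimode and its boundary values.}
Write $P(\phi)\sin\phi=\sum_jc_j\re^{\ri j\phi}$, a finite sum over odd $j$. Define
\[
w:=\nu^{1/3}\psi Y-\sum_jW_j,\qquad W_j:=\frac{\xi'\chi(\Lambda s)}{\nu\kappa}\,c_jA\re^{\ri j\phi}\omega_j ,
\]
and
\[
\tilde w:=\chi(\Lambda(\ell-s))\big(1-\chi(3p/p_0)\big)w,\qquad v:=r^{-1/2}\re^{\ri m\vartheta}\tilde w .
\]
For $|s|\le1/\Lambda$ we have $h=0$, $W_j=0$, $A\sim1$ and $\phi'\sim k^\varepsilon$. Hence $\|v\|_D\gtrsim\Lambda^{-1/2}$.

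At $p=h$, the linear Taylor term of $\nu^{1/3}\psi Y$ is $\nu\kappa h\psi$, and this equals $\sum_jW_j|_{p=0}$. By \eqref{Y} and \eqref{om3}, on the wall
\[
|w|\lessapprox A(k^{5/3}h^2+\xi h)\lessapprox At .
\]
Thus $|n_3|^{-1/2}|v|\lessapprox A\xi/k\lesssim k^{-1+2\varepsilon}$ there. On the floor $z=0$ we have $|s|\le t\lesssim k^{-2+2\varepsilon}$, so $|\psi|\lesssim k^{-2+3\varepsilon}$ and $|v|\lessapprox k^{-5/3+3\varepsilon}$. Altogether
\begin{equation}\label{bdry}
\big\||n_3|^{-1/2}v\big\|_{\partial D}\lessapprox k^{-1+2\varepsilon}.
\end{equation}

\paragraph{Step 6: the interior error.}
For a weight $M(s)$ that is a product of powers of $k$ and $\xi$, let $S(M)$ be the class of sums $A\sum_{j\text{ odd}}\re^{\ri j\phi}b_j(p,s)$, over a finite set of $j$ independent of $k$, such that
\[
\|\re^X(k^{-1}\partial_p)^{i'}\partial_s^ib_j(\cdot,s)\|_{L^2((0,p_0),\,\mathrm dp)}\lessapprox M(s)\quad\text{for all }i,i'.
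\]
By \eqref{pruefer}, $A'/A$ and $\phi'-\xi$ are trigonometric polynomials in $2\phi$, whose coefficients and their $s$-derivatives are $\lessapprox1$ in modulus. So, for a single term $g=A\re^{\ri j\phi}b\in S(M)$,
\begin{equation}\label{rule}
\partial_sg-\ri j\xi g\in S(M),\qquad(\partial_s^2+j^2\xi^2)g\in S(\xi M).
\end{equation}

By \eqref{om}, $\nu^{4/3}\sum_j(L+\sigma_j)W_j=-\nu^{1/3}q\psi Y$. This cancels $\nu^{1/3}(\psi''+\xi^2\psi)Y$ in $\cP w$, and leaves
\[
\cP w=\nu^{1/3}\big(2\psi'\partial_sY+\psi\,\partial_s^2Y\big)-\sum_j(\partial_s^2+j^2\xi^2)W_j .
\]
Since $\partial_sY=\Lambda t\,\partial_tY$, the first term is in $S(\xi^3/k^2)$. By \eqref{om2}, $W_j\in S(\xi/k)$. Thus $\cP w\in S(\xi^2/k)$.

The cut-off in $p$ produces an exponentially small error. The cut-off in $s$ produces an error in $S(\xi)$, supported where $\xi\sim k^{1-\varepsilon}$. Hence
\[
J^{-1}\cP\tilde w\in S(k^{-1+\varepsilon}\xi^2).
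\]

Now $\partial_z=s_z\partial_s+p_z\partial_p$, where $s_z=(1+\Lambda t\sin\Lambda p)/J$ and $p_z=\Lambda t\cos(\Lambda p)/J$. For $g=A\re^{\ri j\phi}b\in S(M)$, put $g_1:=g/(\ri j\xi s_z)\in S(M/\xi)$. By \eqref{rule}, and because $kt/\xi\lesssim k^{-\varepsilon}$,
\[
g-\partial_zg_1\in S(M/\xi)+S(k^{-\varepsilon}M).
\]
Repeat this $\lceil1/\varepsilon\rceil$ times on the last component. The remainder then lies in $S(M/k)\subset S(M/\xi)$. We conclude that $J^{-1}\cP\tilde w=\tilde G_0+\partial_z\tilde G_1$, where $\tilde G_0,\tilde G_1\in S(k^{-1+\varepsilon}\xi)$ are supported in the support of the cut-offs.

Put $G_i:=r^{-1/2}\re^{\ri m\vartheta}\tilde G_i$. By \eqref{conj}, $\cL v=G_0+\partial_zG_1$, and by \eqref{amp}, $\|G_i\|_D\lessapprox k^{-1+3\varepsilon}$. Together with \eqref{bdry} and $\|v\|_D\gtrsim\Lambda^{-1/2}$, this proves the proposition for large $m$. \qed

\subsection{Proof of Theorem \ref{thm:bragg} from Proposition \ref{prop:stage}}

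For $j\ge1$, apply the proposition with $\varepsilon=\ell=\varepsilon_j:=2^{-j-4}$ and some $k\ge j$. Dilate the result by $a_j:=2-2^{-j}$, and translate it vertically so that its floor is at height $a_j$. Let $k_j:=k/a_j$ be the rescaled wavenumber.

The $j$th wall has heights in $[a_j,a_j+2^{-j-2}]$ and radii in $[a_j,a_j+2^{-j-3}]$, and its quasimode vanishes for $r\le a_j-2^{-j-3}$. These walls therefore form part of one nondecreasing profile $\rho:[0,3]\to[1,2]$, which we take equal to $1$ below the first wall, constant from the top of each wall to the next floor, and equal to $2$ on $[2,3]$. The jump of $\rho$ at $z=a_j$ is a horizontal ledge, which contains the part of the floor where the $j$th quasimode is nonzero. Let
\[
\Oi:=\{r<3,\ |z|<3\}\setminus\overline{\{0<z<3,\ r<\rho(z)\}}.
\]
A monotone curve is a Lipschitz graph after rotation through $\pi/4$, so $\Oi$ is Lipschitz. Also $x_3n_3\ge0$ almost everywhere on $\Gamma$.

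Extend the $j$th quasimode $v$ by zero to $\Oe$, normalise $\|v\|=1$, and let $u$ solve \eqref{bvp} with $k=k_j$ and $f=\bar v$. Green's identity and $u|_\Gamma=0$ give
\[
1=\int_\Gamma v\,\partial_nu-\int_{\Oe}G_0u+\int_{\Oe}G_1\partial_zu .
\]
Apply the Cauchy--Schwarz inequality, and then Lemma \ref{lem:mor} with $Z=(0,0,x_3)$, noting that $x_3\ge1$ on the support of $v$. With constants independent of $j$,
\[
1\lesssim k_j^{-2+8\varepsilon_j}\big(E+\|u\|^2_{\Omega_R}\big)\lesssim k_j^{-2+8\varepsilon_j}\big(k_jC_R(k_j)+1+C_R(k_j)^2\big).
\]
So $C_R(k_j)\gtrsim k_j^{1-8\varepsilon_j}$ for large $j$. Since \eqref{old} applies to this obstacle, $\log C_R(k_j)/\log k_j\to1$. \qed

\end{document}
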